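# Beyond the golden ratio autocorrelation function: the threshold and the rate of exponential decay

Claude

*Autonomous unpublished manuscript*

The golden ratio autocorrelation function has constant recurrence coefficients $b_n$ and a power-law tail. It is proved that exponential decay under Hermitian dynamics requires at least logarithmic growth of their geometric mean, and the two leading terms of this threshold are found exactly. For growing coefficients that are analytic and regularly varying in $n$, the spectral density is shown to be meromorphic and free of zeros. The autocorrelation function is then a finite sum of damped modes plus a remainder, whose optimal decay rate equals $\pi\liminf n(b_{n+1}-b_n)$.

The golden ratio (GR) is the number whose continued fraction looks the same at every level. In the recurrence relation formalism [1, 2] the Laplace image of an autocorrelation function (ACF) $C(t)$ is a continued fraction as well,

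$$S=\cfrac{1}{z\tau_1+\cfrac{1}{z\tau_2+\cdots}},\qquad b_n=(\tau_n\tau_{n+1})^{-1/2}\tag{1}$$

where $b_n$ are the Lanczos coefficients. Tsekov [3] observed that equal times $\tau_n=\tau$ reproduce the GR structure,

$$S=\sqrt{1+(z\tau/2)^2}-z\tau/2,\qquad C=J_1(2t/\tau)/t\tag{2}$$

This ACF is compatible with a Hermitian Liouville operator but has a $t^{-3/2}$ tail. A pure exponential is not compatible [4], and in Ref. [3] it is recovered by adding a non-Hermitian relaxation operator. That obstruction concerns short times only. We ask how far Eq. (1) must depart from the GR form before Hermitian dynamics alone gives exponential decay at long times.

Bounded $b_n$ give a bounded spectrum, for which exponential decay is excluded by the Paley–Wiener argument of Khalfin [5]. Linear growth is expected in chaotic systems [6], and particular linear sequences are exactly solvable [6, 7]. Numerical and approximate arguments indicate that smoothly growing coefficients produce a few damped modes [8, 9]. General theorems on slowly varying coefficients give a continuous positive spectral density on the real axis [10], which does not fix a decay rate. The closest work is that of Dodelson [11]. For $b_n$ equal to a linear function plus a convergent series in inverse powers of $n$, he gave perturbative evidence, expressly without a proof, that the density is meromorphic and has no zeros. This is proved below for a much wider class, together with the high-frequency estimate needed to pass to the time domain.

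We consider any ACF $C(t)=\int e^{-i\omega t}d\mu(\omega)$, where $\mu$ is an even positive measure with infinite support and finite moments. Its density, when it exists, is denoted by $w$. Let the *essential decay rate* $\gamma_*$ be the supremum of all $\gamma\ge0$ for which

$$C(t)=\sum_j Q_j(t)e^{-z_jt}+O(e^{-\gamma t}),\qquad t\to\infty\tag{3}$$

with a finite (possibly empty) sum, polynomials $Q_j$ and $\mathrm{Re}\,z_j>0$. The ACF decays at least exponentially if and only if $\gamma_*>0$.

The first result needs no further assumption. *Let $\bar b_n=(b_1\cdots b_n)^{1/n}$ and $\gamma>0$. If $\gamma<\gamma_*$, or if $\int_0^\infty|C|e^{\gamma t}dt<\infty$, then*

$$\bar b_n\ge\frac{\gamma}{\pi}\left(\ln n-\tfrac12\ln\ln n\right)-O(1)\tag{4}$$

*For every $\gamma$ there is an ACF, for which this integral is finite, that attains the bound up to $O(1)$.*

For the second result, call the coefficients *regular* if $b_n\to\infty$, $b_n=O(n)$ and $b_n=b(n)$ for all large $n$. Here $b(\nu)$ is analytic and nonzero in a right half-plane, is positive on the real axis, and its local exponent obeys

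$$q(\nu)\equiv\nu b'(\nu)/b(\nu)\to\delta,\qquad \nu q'(\nu)/q(\nu)\to0\tag{5}$$

as $|\nu|\to\infty$ in that half-plane. Necessarily $0\le\delta\le1$. The class contains the sequences of Ref. [11] described above and all unbounded, at most linear sequences $\alpha n^\delta(\ln n)^\beta$. Any finite number of coefficients is arbitrary. *For regular coefficients $\mu$ has a positive density $w$, the function $1/w$ is entire, and*

$$\gamma_*=\pi\liminf_{n\to\infty}\,n\,(b_{n+1}-b_n)\tag{6}$$

*where the values $0$ and $\infty$ are allowed.* In the derivations $A$ and $c$ denote positive constants that may change from line to line.

Let us first derive Eq. (4). For $\gamma<\gamma_*$, Eq. (3) shows that $w=\pi^{-1}\int_0^\infty C\cos\omega t\,dt$ is the sum of two functions. One is rational, has no real poles and vanishes at infinity. The other is bounded and analytic in a strip wider than $|\mathrm{Im}\,\omega|\le\gamma$. Multiply $w$ by a small constant and by $(\omega-\omega_j)/(\omega-2i\gamma)$ for each pole $\omega_j$ in $|\mathrm{Im}\,\omega|\le\gamma$, counted with multiplicity. This gives an analytic function $f$ with $|f|<1$ in the strip. Under the integral condition the constant alone suffices. In both cases $h=-\ln|f|$ is positive and superharmonic, and $h=-\ln w+O(1)$ on the real axis.

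In the variable $y=\pi\omega/2\gamma$ the strip is mapped onto a half-plane by $e^y$. By the Riesz decomposition, $h$ is a nonnegative harmonic function $h_0$ plus the Green functions $G$ of the zeros $\sigma+i\psi$ of $f$. For real $y$ and $y_0$, the Harnack inequality and the Green function read

$$h_0(y)\le e^{|y-y_0|}h_0(y_0),\qquad G(y)=\operatorname{artanh}\frac{\cos\psi}{\cosh(y-\sigma)}\tag{7}$$

Convexity of artanh, together with $\operatorname{artanh}s\ge s$, gives

$$G(y)\le e^{|y-y_0|}\chi(y-\sigma)\,G(y_0),\qquad\chi(y)=\cosh y\,\operatorname{artanh}(1/\cosh y)\tag{8}$$

The function $\chi$ is bounded apart from a logarithmic singularity at the origin.

Let $\langle\cdot\rangle$ be the average over $|y|<\rho$ with the arcsine density $1/\pi\sqrt{\rho^2-y^2}$, where $\rho\ge1$. This density is at most $1/\pi\sqrt{\rho(\rho-|y|)}$. Hence $\langle e^{|y|}\rangle$ and $\langle e^{|y|}\chi(y-\sigma)\rangle$ are at most $Ae^\rho/\sqrt\rho$, uniformly in $\sigma$. Fixing $y_0$ with $h(y_0)<\infty$ and summing over the zeros, we obtain

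$$\langle\ln w\rangle\ge-Ae^\rho/\sqrt\rho\tag{9}$$

Now we use the classical argument of Szegő [12]. The number $C(0)\bar b_n^{2n}$ is the minimum of $\int P^2d\mu$ over real monic polynomials of degree $n$. With $R=2\gamma\rho/\pi$ one has $\langle\ln|\omega-\zeta|\rangle\ge\ln(R/2)$ for every complex $\zeta$. The Jensen inequality therefore yields

$$\int P^2d\mu\ge\left\langle\pi\sqrt{R^2-\omega^2}\,P^2w\right\rangle\ge\pi(R/2)^{2n+1}e^{\langle\ln w\rangle}\tag{10}$$

Thus $\bar b_n\ge(\gamma\rho/\pi)\exp(-Ae^\rho/n\sqrt\rho)$. For $\rho=\ln n-\frac12\ln\ln n$ the exponent is $O(1/\ln n)$, and Eq. (4) follows.

To see that the bound is attained, take $w=\exp(-\cosh y-y^2)$, a weight of Erdős type [13]. It has Gaussian decay throughout $|\mathrm{Im}\,y|\le\pi/2$, and $w$ and $w'$ are square integrable on the edges of this strip. A contour shift and the Plancherel theorem give $\int_0^\infty|C|e^{\gamma t}dt<\infty$.

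Choose $\rho$ from $e^\rho\sqrt\rho=4n$ and let $P$ be the monic Chebyshev polynomial of $[-R,R]$. Then $P^2\le4(R/2)^{2n}\exp(2n\sqrt{2s/\rho})$ with $s=\max(|y|-\rho,0)$. For $s>0$ we have $\cosh y\ge2ne^s/\sqrt\rho\ge2n\sqrt{2s/\rho}$, so that $\int P^2w\,d\omega\le A(R/2)^{2n}$. Since $\rho=\ln n-\frac12\ln\ln n+O(1)$, this is the reverse of Eq. (4).

Let us turn to regular coefficients. By Eq. (5), $q$ is eventually positive and slowly varying on the real axis, $q(\nu)\sim q(|\nu|)$, and $n(b_{n+1}-b_n)\sim q(n)b(n)$. We need two summation formulas of Nörlund type [14],

$$F(\nu)=\int\frac{F(\nu+\frac12+is)+F(\nu-\frac12+is)}{2\cosh\pi s}ds,\qquad F'(\nu)=\pi\int\frac{F(\nu+\frac12+is)-F(\nu-\frac12+is)}{2\cosh^2\pi s}ds\tag{11}$$

with integration over the real line. They follow from the residue theorem when $F$ is analytic in the strip concerned and has exponential type below $\pi$. Define

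$$\ln\tau(\nu)=-\int\frac{\ln b(\nu-\frac12+is)}{\cosh\pi s}ds\tag{12}$$

Then $\tau(\nu)\tau(\nu+1)=b(\nu)^{-2}$. After multiplying $C$ by a constant, we may take $\tau_n=\tau(n)$ for large $n$. The range $|s|>|\nu|^{1/2}$ is negligible in Eq. (12) and in its derivative, so

$$\tau(\nu)b(\nu)\to1,\qquad-\nu\tau'(\nu)/\tau(\nu)=q(|\nu|)\,[1+o(1)]\tag{13}$$

With $z=-i\omega$ and $S=i\,m(1)$, Eq. (1) becomes

$$m(\nu)=\frac1{2x(\nu)-m(\nu+1)},\qquad x=\omega\tau(\nu)/2=\cos k(\nu)\tag{14}$$

The substitution $m(\nu)=u(\nu)/u(\nu-1)$ makes it linear,

$$u(\nu+1)+u(\nu-1)=2x(\nu)u(\nu)\tag{15}$$

For constant $\tau$ the solution $m=e^{-ik}$ is exactly the GR spectrum (2). The following lemma shows that it persists when $\tau$ varies slowly and analytically.

*Let $k$ be analytic in a right half-plane, with $\kappa\le\mathrm{Re}\,k\le\pi-\kappa$, $|\mathrm{Im}\,k|\le M$ and $|k'|\le\eta$, where $0<\kappa\le1$. There are constants $c_0,c_1,A$, depending only on $M$, such that for $\eta\le c_0\kappa^2$ Eq. (14) has exactly one analytic solution with $|m-e^{-ik}|\le c_1\kappa$. This solution obeys*

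$$|m-e^{-ik}|\le A\eta/\kappa\tag{16}$$

To prove it, let $T$ be the shift $\nu\to\nu+1$ and put $r=e^{-ik}$, $d=m-r$ and $\lambda=\pi-2k$. Equation (14) is equivalent to

$$(1+e^{i\lambda}T)d=r^2(Tr-r)+rd\,(Td+Tr-r)\tag{17}$$

We work with bounded analytic functions in the supremum norm. For constant $\lambda$, the first formula (11) shows that $1+e^{i\lambda}T$ has the two-sided inverse

$$(\mathcal R_\lambda f)(\nu)=f(\nu)-\int\frac{e^{i\lambda(\frac12+is)}f(\nu+\frac12+is)}{2\cosh\pi s}ds\tag{18}$$

Its kernel is bounded by $Ae^{-2\kappa|s|}$. Hence $\|\mathcal R_\lambda\|\le A/\kappa$ and $\|\partial_\lambda\mathcal R_\lambda\|\le A/\kappa^2$.

For variable $\lambda$, use Eq. (18) with $\lambda=\lambda(\nu)$. As a right inverse this operator has error at most $A\eta/\kappa^2$, by the bound on $\partial_\lambda\mathcal R_\lambda$. As a left inverse its error is at most $A\eta\int(1+|s|)e^{-2\kappa|s|}ds\le A\eta/\kappa^2$. For small $c_0$ the operator on the left of Eq. (17) thus has an inverse of norm at most $A/\kappa$. Taking $c_1$ and then $c_0$ small makes Eq. (17) a contraction of the ball $\|d\|\le c_1\kappa$, with Lipschitz constant at most $1/2$. The first iterate of zero has norm at most $A\eta/\kappa$, which proves the lemma. The iteration preserves analytic dependence on $\omega$.

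For $\omega$ in any given disc, the lemma applies with $\kappa=M=1$ in a sufficiently remote half-plane, because there $k\to\pi/2$ and $k'\to0$. By uniqueness the solution $m_+(\nu,\omega)$ does not depend on the disc. A second solution $m_-(\nu,\omega)=-m_+(\nu,-\omega)$ is close to $e^{ik}$. For real $\omega$ and $\nu$ uniqueness gives $m_-=\overline{m_+}$.

For $\mathrm{Im}\,\omega\ge0$ each step of Eq. (14) preserves the open lower half-plane, which contains $m_+(n)\approx-i$ for large $n$. Since $\sum1/b_n=\infty$, the Carleman criterion [15] applies. It states that for $\mathrm{Im}\,\omega>0$ the images of this half-plane under the first $n$ steps shrink to the point $\int d\mu(\omega')/(\omega-\omega')$. Hence $m_+(1)$ equals this integral and continues it meromorphically to the whole plane. On the real axis it is finite, with negative imaginary part. The Stieltjes inversion formula gives the positive density

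$$w=\frac{m_-(1)-m_+(1)}{2\pi i}=\frac{iW}{2\pi u_+(0)u_-(0)}\tag{19}$$

Here $u_\pm$ solve Eq. (15) and $W=u_+(j)u_-(j-1)-u_+(j-1)u_-(j)$ is their conserved Wronskian. On a given disc, normalize $u_\pm(n)=1$ at a large $n$. Then $u_\pm(0)$ are analytic in $\omega$ and $W$ is close to $-2i$. Therefore $1/w$ is entire.

This alone implies no decay rate, because $w$ must also be controlled at high complex frequencies. The required estimate is derived in the Appendix. *For every $\theta_0<\pi/2$, uniformly in $0\le\theta\le\theta_0$ as $N\to\infty$, the frequency $\omega=2/\tau(Ne^{-i\theta})$ is not a pole of $w$, and*

$$\ln|w(\omega)|=-\left[2\cos\theta\int_0^1v_\delta(s)\,ds+o(1)\right]N\sqrt{q(N)}\tag{20}$$

*where $v_\delta=\delta^{-1/2}\operatorname{arcosh}s^{-\delta}$ and $v_0=\sqrt{2\ln(1/s)}$.* At $\theta=0$ this is the familiar tunnelling relation between recurrence coefficients and spectral tails [2, 16]. For instance, it gives $\ln w\sim-\pi\omega/2$ for $b_n=n$ and $\ln w\sim-\omega^2/2$ for $b_n=\sqrt n$. What matters here is that it holds off the real axis.

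We can now prove Eq. (6). Put $a=\liminf q(N)b(N)$ and let $0<\gamma<\pi a$. Choose $\theta_0<\pi/2$ with $2\theta_0a>\gamma$. By Eq. (13), $|2/\tau(Ne^{-i\theta})|$ eventually increases to infinity with $N$. It therefore takes a given large value $\Omega$ at a unique large $N(\theta)$, which is continuous in $\theta$.

As $\theta$ goes from $0$ to $\theta_0$, the point $\omega$ moves on the circle $|\omega|=\Omega$ within the right half-plane. It starts on the real axis and ends at

$$\mathrm{Im}\,\omega=-[2+o(1)]\,b(N)\sin(\theta_0q(N))<-\gamma\tag{21}$$

Thus Eq. (20) covers all remote points of the half-strip $\mathrm{Re}\,\omega>0$, $-\gamma\le\mathrm{Im}\,\omega\le0$. Since $|\omega|=O(N)$, it gives $|w|\le\exp(-|\omega|^{1/2})$ there. As $w$ is even and real on the real axis, the same holds at all remote points of $|\mathrm{Im}\,\omega|\le\gamma$. This strip then contains finitely many poles, none of them real. Lowering the contour in $C=\int we^{-i\omega t}d\omega$ produces Eq. (3) with any rate below $\gamma$. Hence $\gamma_*\ge\pi a$.

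For the converse we may assume $a<\infty$, so that $\delta=0$. Let $0<\gamma<\gamma_*$. Since $w$ has no zeros, the function $h$ constructed above is harmonic. Put $\omega_N=2/\tau(N)$ and let $N\to\infty$ so that $q(N)b(N)\to a$. Equation (13) gives $\omega_{2N}-\omega_N\to2a\ln2$, while Eq. (20) gives $h(\omega_{2N})/h(\omega_N)\to2$. The Harnack inequality (7) then reads $2\le2^{\pi a/\gamma}$. Thus $\gamma\le\pi a$, and Eq. (6) is proved.

Equation (6) covers several cases of interest. For $b_n=\alpha n^\delta$ with $0<\delta\le1$, and for the chaotic laws $\alpha n+\beta$ and $\alpha n/\ln n$ of Ref. [6], it gives $\gamma_*=\infty$. Finitely many damped modes then describe the ACF to any prescribed exponential accuracy. The deformation $b_n=(1+\alpha\ln n)/\tau$ of the GR chain replaces the tail of Eq. (2) by exponential decay for every $\alpha>0$, with $\gamma_*=\pi\alpha/\tau$. For $b_n=(\ln n)^\beta$ with $0<\beta<1$ the density is still meromorphic, but the decay is slower than any exponential.

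Some regularity assumption is unavoidable, since alternating corrections to $b_n$ are known to change the low-frequency spectrum [2, 11]. Indeed, multiplying a regular sequence by $\exp[(-1)^n/n]$ makes $\sum_j(b_1b_3\cdots b_{2j-1}/b_2b_4\cdots b_{2j})^2$ converge. This puts an atom of $\mu$ at zero frequency, and the ACF no longer tends to zero. Whether a given many-body Hamiltonian has regular coefficients is a separate question, which is not addressed here. The threshold (4) holds regardless.

**Appendix**

Here Eq. (20) is derived. The ideas of a complex momentum and of Airy functions at a turning point come from the complex WKB method for difference equations [17]. Our problem has no fixed semiclassical profile, so all the estimates are obtained directly.

It suffices to find, within any sequence $N\to\infty$ with $\theta\in[0,\theta_0]$, a subsequence on which Eq. (20) holds. We may therefore assume that $\theta$ converges. Introduce

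$$\nu_0=Ne^{-i\theta},\quad\ell=\left(\frac N{2q(N)}\right)^{1/3},\quad\xi=\frac{\nu-\nu_0}\ell,\quad\Lambda=N\sqrt{q(N)},\quad x=\frac{\tau(\nu)}{\tau(\nu_0)}=e^{-\Psi}$$

Then $1\ll\ell\ll N$, $(N/\ell)^{3/2}=\sqrt2\Lambda$ and $\Lambda=N^{1-o(1)}$. We fix a small $\varepsilon$, then a large integer $n$ and a large number $K$, and only then let $N\to\infty$. The constants $A,c$ depend only on $b$ and $\theta_0$. Constants $B$ may also depend on $\varepsilon,n,K$ and the subsequence.

Integrating Eq. (13) along radii and circular arcs gives, for $\mathrm{Re}\,\nu\ge n-3$,

$$|\mathrm{Im}\,\Psi|\le\pi-c\tag{A1}$$

$$\Psi=q(N)\ln(\nu/\nu_0)\,[1+o(1)]\quad\text{for }|\nu|/N\text{ in a compact subset of }(0,\infty)\tag{A2}$$

$$\pm\mathrm{Re}\,\Psi\ge c\,[\,q(N)+q(|\nu|)+|\Psi|\,]\tag{A3}$$

In Eq. (A3) the upper sign applies for $|\nu|\ge2N$ and the lower one for $|\nu|\le N/2$. Equation (A1) uses $\delta\le1$ and $\theta_0<\pi/2$.

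Consider first the half-plane $\mathrm{Re}\,\xi>K_0$ to the right of the turning point $\nu_0$. Seen from $\nu_0$, it is separated by a fixed angle from the segment $(0,\nu_0)$, on which $\ln(\nu/\nu_0)$ is negative. Equations (A2) and (A3) thus give $|\arg\Psi|\le\pi-c$, $\mathrm{Re}\,\Psi\ge-A$ and $|\Psi|\ge cK_0/\ell^2$. The function $k=\arccos e^{-\Psi}$ behaves as $\sqrt{2\Psi}$ near $\Psi=0$ and tends to $\pi/2$ at infinity. By Eq. (A1) and compactness,

$$c\min(1,|\Psi|^{1/2})\le\mathrm{Re}\,k\le\pi-c,\qquad|\mathrm{Im}\,k|\le A\tag{A4}$$

Moreover $k'=\Psi'\cot k$ and $|\Psi'|\le A/\ell^3$. We can take $\kappa=c\sqrt{K_0}/\ell$ and $\eta=A/(\ell^3\kappa)$, so that $\eta/\kappa^2\le AK_0^{-3/2}$. Fix $K_0$, depending only on $b$ and $\theta_0$, so that the lemma applies to both $k$ and $\pi-k$. It gives $m_\pm=e^{\mp ik}[1+O(1/\ell)]$. By uniqueness in a remote half-plane, these are the solutions of the main text.

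Define $u_\pm$ by $u_\pm=1$ at $\xi=K_0+1$ and

$$(\ln u_\pm)'=\frac\pi2\int\frac{\ln m_\pm(\nu+\frac12+is)}{\cosh^2\pi s}ds=\mp ik+O(1/\ell)\tag{A5}$$

The second formula (11), applied to a primitive of $\ln m_\pm$, shows that $u_\pm(\nu)/u_\pm(\nu-1)=m_\pm(\nu)$. Hence $u_\pm$ solve Eq. (15), which continues them analytically to the left. Their Wronskian $W$ has period one in $\nu$ and by Eq. (A5) grows at most as $\exp(A|\mathrm{Im}\,\nu|/\ell)$. It is therefore constant.

Next we cross the turning point. On bounded sets of $\xi$, Eq. (A2) gives $\ell^2(2x-2)\to-e^{i\theta}\xi$. By Eq. (A5) the pair $u_\pm(\nu)$, $\ell[u_\pm(\nu+1)-u_\pm(\nu)]$ is bounded uniformly in $N$ on bounded subsets of $\mathrm{Re}\,\xi>K_0$. One step to the left multiplies its norm by at most $1+O(1/\ell)$, and any bounded set is reached in $O(\ell)$ steps.

By the Montel theorem, along a subsequence $u_\pm$ converge locally uniformly to nonzero entire functions $U_\pm(\xi)$, which satisfy $U''=-e^{i\theta}\xi U$. Equation (A5) gives $\ln|U_\pm|=\pm\frac23\mathrm{Im}(e^{i\theta/2}\xi^{3/2})+O(|\xi|)$ for $\mathrm{Re}\,\xi>K_0$. Thus $U_\pm$ decays along the ray $\arg\xi=-(\theta\pm\pi)/3$, which eventually lies in this half-plane. This identifies

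$$U_\pm=c_\pm\,\mathrm{Ai}\big(e^{i(\theta\pm\pi)/3}\xi\big),\qquad c_\pm\ne0\tag{A6}$$

These functions are independent, so $\ell W$ has a finite nonzero limit. We use the standard differentiable asymptotics $\mathrm{Ai}(Z)\sim\exp(-\frac23Z^{3/2})/(2\sqrt\pi Z^{1/4})$ for $|\arg Z|\le\pi-c$ [18]. On the ray $\xi=-se^{-i\theta}$, which points to the origin, the two exponents coincide. Consequently

$$\lim_{s\to\infty}(U_+/U_-)(-se^{-i\theta})=Y_\infty\ne0,\infty\tag{A7}$$

Now we follow $u_-$ through the simply connected region

$$D=\{\mathrm{Re}\,\nu\ge n-1,\quad\mathrm{Im}\,\nu\ge\mathrm{Im}\,\nu_0-1,\quad\mathrm{Re}\,\xi\le\mathrm{Im}\,\xi,\quad|\xi|\ge K\}$$

where $K\ge2K_0+\varepsilon^{-2}$. In it $\pi/4\le\arg\xi\le\pi+o(1)$. Write $x=\cosh p$ with $\mathrm{Re}\,p>0$ and $|\mathrm{Im}\,p|<\pi$, and put $r=e^{-p}$ and $g=1-|r|$. We claim that in $D$, and within unit distance of it, $p$ is analytic and

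$$|p'|=|\Psi'\coth p|\le\varepsilon^2g^2\tag{A8}$$

For $|\nu|\le4N$, Eqs. (A2) and (A3) give $|\arg(-\Psi)|\le\pi-c$, since $D$ is separated by a fixed angle from the ray $\arg\xi=-\theta$. Hence $x\notin(-\infty,1]$, and compactness gives $g\ge c\min(1,|\Psi|^{1/2})$, as in Eq. (A4). Also $|\coth p|\le A/g$. It follows that $|p'|/g^2$ is at most $A|\xi|^{-3/2}$ for $N/2\le|\nu|\le4N$, and at most $A/(|\nu|\sqrt{q(|\nu|)})$ for $|\nu|\le N/2$. Both bounds are below $\varepsilon^2$ when $K$ and $n$ are large.

For $|\nu|\ge4N$ we have $\arg\nu\ge c$, so that $\mathrm{Im}\,\Psi\ge cq(|\nu|)$, $\mathrm{Im}\,x<0$ and $|x|\le1$. Then

$$g\ge c\sinh\mathrm{Re}\,p\ge c\,\frac{|\mathrm{Im}\,x|}{|\sinh p|}\ge c\,\frac{q(|\nu|)\,|x|}{|\sinh p|}\tag{A9}$$

and $|p'|/g^2\le A/(|\nu|q(|\nu|)|x|)\le A/|\omega|\to0$. The last step uses $b(s)\le Asq(s)$. This follows from $b(s)=O(s)$ if $\delta>0$ and from slow variation if $\delta=0$. Equation (A8) is proved.

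We show by induction from right to left that $|m_--r|\le\varepsilon g$ in $D$. From any point of $D$, unit steps to the right lead to within unit distance of the arc $|\xi|=K$ or of the ray $\arg\xi=\pi/4$, where the induction starts.

Near the arc, $\ell(m_--r)$ tends to $U_-'/U_-+(-e^{i\theta}\xi)^{1/2}$. This is $O(1/K)$ by the Airy asymptotics, whereas $\ell g\ge c\sqrt K$.

Near the ray, $x$ avoids both $(-\infty,1]$ and $[1,\infty)$. By continuity $\mathrm{Im}\,x<0$ all along it, and so $p=-ik$. For $|\nu|\le4N$ we again have $m_--r=O(1/\ell)$ and $\ell g\ge c\sqrt K$. For $|\nu|\ge4N$ apply the lemma in the half-plane to the right of $\mathrm{Re}\,\nu-1$. By Eqs. (A3) and (A4) we may take there $\kappa=c\sqrt{q(N)}$ and $\eta=Aq(|\nu|)|x(\nu)|/(|\nu|\kappa)$. Equations (16) and (A9) give $|m_--r|\le Ag/(|\nu|q(N))=o(g)$.

For the induction step put $\Delta=m_-(\nu+1)-r(\nu)$. Equation (A8) implies $|r(\nu+1)-r(\nu)|\le\varepsilon g^2/2$, so that $|\Delta|\le\varepsilon g(1+g)\le g$. Equation (14) then gives

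$$m_-(\nu)=\frac r{1-r\Delta},\qquad|m_--r|=\frac{|r|^2|\Delta|}{|1-r\Delta|}\le(1-g)|\Delta|\le\varepsilon g\tag{A10}$$

Therefore $u_-$ has no zeros in $D$, and $|m_-/r-1|\le A\varepsilon g$ there.

Let $\Phi(\nu)=-\int^\nu p\,d\nu$, integrated within $D$ from the corner $\xi=Ke^{i\pi/4}$. The difference $\ln|u_-|-\mathrm{Re}\,\Phi$ is bounded on the arc. By Eq. (A5) it changes by $O(|\xi|)$ along the ray. By Eqs. (A8) and (A10) it changes by at most $A\varepsilon g$ at each horizontal step, and at most $A|\nu-\nu_0|$ steps are needed. Now $g\le\min(1,|p|)$ and $|p|\le A(|\Psi|^{1/2}+|\Psi|)$. Slow variation of $q$ yields

$$|p|\le A\ell^{-1}|\xi|^{1/2}(N/|\nu|)^{1/2},\qquad|\nu|\le4N\tag{A11}$$

Summing the errors, we find

$$\big|\ln|u_-|-\mathrm{Re}\,\Phi\big|\le\begin{cases}B+A\varepsilon|\xi|^{3/2},&\mathrm{Im}\,\nu\le N\\ A\varepsilon\,\mathrm{Im}\,\nu,&\mathrm{Im}\,\nu\ge N\end{cases}\tag{A12}$$

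On the line $\nu=s\nu_0-i$ in $D$, Eq. (A2) gives $p=\sqrt{q(N)}\,v_\delta(s)[1+o(1)]$ uniformly for $s\ge s_0$, with any fixed $s_0>0$. By Eq. (A11) the part $s<s_0$ contributes at most $A\Lambda\sqrt{s_0}$ to $\Phi$. Hence, uniformly on this line,

$$\mathrm{Re}\,\Phi=[1+o(1)]\,\Lambda\cos\theta\int_s^1v_\delta\,ds+O(B)\ge c|\xi|^{3/2}-B\tag{A13}$$

Finally, $|\mathrm{Im}\,p|\le\max(\pi/2,|\arg x|)\le\pi-c$ by Eq. (A1). Thus $\mathrm{Re}\,\Phi$ decreases by at most $\pi-c$ per unit length in the upward direction.

It remains to compare $u_+$ with $u_-$. The ratio $Y=u_+/u_-$ is analytic in $D$ and obeys $Y(\nu)-Y(\nu-1)=W/[u_-(\nu)u_-(\nu-1)]$. Take $K_1>K+1$ and $\nu_1=(1-K_1\ell/N)\nu_0-i$. Let the path $\Gamma$ run from $\nu_1$ along the line $s\nu_0-i$ until $\mathrm{Re}\,\nu=n+\frac12$, and then vertically upward. Integrate $Y/(1-e^{-2\pi i\nu})$ over the contour formed by $\Gamma$, $\Gamma-1$ and the segment $[\nu_1-1,\nu_1]$. The only enclosed pole is $\nu=n$, so

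$$Y(n)=\int_{\nu_1-1}^{\nu_1}\frac{Y\,d\nu}{1-e^{-2\pi i\nu}}+\int_\Gamma\frac{W\,d\nu}{u_-(\nu)u_-(\nu-1)(1-e^{-2\pi i\nu})}\tag{A14}$$

There is no contribution from infinity. Indeed, at fixed $N$, Eqs. (A5), (15) and (A12) show that $u_+$ and $1/u_-$ each grow upward at a rate of at most $\pi/2+A\varepsilon$, while the kernel decays at the rate $2\pi$.

Below the real axis the kernel has unit integral over a period. The first term in Eq. (A14) therefore tends to $(U_+/U_-)(-K_1e^{-i\theta})$. By Eqs. (A12) and (A13) and $W=O(1/\ell)$, the first part of $\Gamma$ contributes at most $B\int_{K_1}^\infty\exp(-cs^{3/2})\,ds$. The vertical part contributes at most

$$Be^{-c\Lambda}\int_0^\infty e^{[2(\pi-c)+A\varepsilon-2\pi]s}ds$$

which tends to zero for small $\varepsilon$. Letting $N\to\infty$ and then $K_1\to\infty$, we obtain from Eq. (A7) that $Y(n)\to Y_\infty\ne0$.

Now $m_+(n+1)-m_-(n+1)=W/[Y(n)u_-(n)^2]$. The point $n$ lies at a bounded distance from the corner of $\Gamma$, so Eqs. (A11)–(A13) give

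$$\ln|m_+(n+1)-m_-(n+1)|=-\left[2\cos\theta\int_0^1v_\delta\,ds+O(\varepsilon)+o(1)\right]\Lambda\tag{A15}$$

Since $|x(n+1)|\to\infty$, Eq. (A10) shows that $m_-(n+1)\to0$, and hence $m_+(n+1)\to0$ as well. Equation (14) then gives finite values $m_\pm(j)\sim1/(\omega\tau_j)$ for $1\le j\le n$, so $\omega$ is not a pole of $w$. It also gives

$$m_+(1)-m_-(1)=[m_+(n+1)-m_-(n+1)]\prod_{j=1}^nm_+(j)m_-(j)\tag{A16}$$

The product changes the logarithm of the modulus by $O(\ln N)=o(\Lambda)$. As $\varepsilon$ is arbitrary, Eqs. (19), (A15) and (A16) prove Eq. (20).

[1] H. Mori, Prog. Theor. Phys. 34 (1965) 399.

[2] V. S. Viswanath and G. Müller, *The Recursion Method*, Springer, 1994.

[3] R. Tsekov, Golden ratio autocorrelation function and the exponential decay, arXiv preprint (2014).

[4] M. H. Lee, Phys. Rev. Lett. 51 (1983) 1227.

[5] L. A. Khalfin, Sov. Phys. JETP 6 (1958) 1053.

[6] D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, Phys. Rev. X 9 (2019) 041017.

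[7] O. Gamayun, M. A. Mir, O. Lychkovskiy and Z. Ristivojevic, Exactly solvable models for universal operator growth, arXiv:2504.03435.

[8] A. Teretenkov, F. Uskov and O. Lychkovskiy, Pseudomode expansion of many-body correlation functions, arXiv:2407.12495.

[9] M. Füllgraf, J. Wang, R. Steinigeweg and J. Gemmer, Lanczos-Pascal approach to correlation functions in chaotic quantum systems, arXiv:2503.17555.

[10] A. I. Aptekarev and J. S. Geronimo, J. Approx. Theory 207 (2016) 339; G. Świderski and B. Trojan, J. Funct. Anal. 278 (2020) 108326.

[11] M. Dodelson, Black holes from chaos, arXiv:2501.06170, Sec. 5.2.

[12] G. Szegő, *Orthogonal Polynomials*, American Mathematical Society, 1975.

[13] E. Levin and D. S. Lubinsky, *Orthogonal Polynomials for Exponential Weights*, Springer, 2001.

[14] N. E. Nörlund, *Vorlesungen über Differenzenrechnung*, Springer, 1924.

[15] N. I. Akhiezer, *The Classical Moment Problem*, Oliver and Boyd, 1965.

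[16] Y. Kreimer, Y. Last and B. Simon, J. Approx. Theory 157 (2009) 144.

[17] A. Fedotov and F. Klopp, The complex WKB method for difference equations and Airy functions, arXiv:1810.04918, and the work of V. Buslaev and A. Fedotov cited there.

[18] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
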